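\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem*{thmA}{Theorem~\ref{thm:vd}}
\newtheorem*{thmB}{Theorem~\ref{thm:ced}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\renewcommand{\L}{\mathcal{L}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\rk}{\operatorname{rk}}
\renewcommand{\emptyset}{\varnothing}

\title{Short proofs of two structure theorems for nested set complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

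\begin{document}

\begin{abstract}
Coron, Ferroni and Li proved that the nested set complexes of a graded lattice with an injective admissible map are vertex decomposable, and that those of a geometric lattice have convex ear decompositions. We give short proofs of both theorems, for arbitrary building sets. The first is a single induction on saturated chains, during which the lattice, the building set and the labeling stay fixed. The second identifies each ear with a hemisphere by an explicit homeomorphism.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Building sets and nested sets describe the boundary strata of the wonderful models of De~Concini and Procesi \cite{DP}. Feichtner and Kozlov \cite{FK} extended them to a combinatorial setting, in which each building set $\G$ of a finite lattice $\L$ gives a simplicial complex $\N(\L,\G)$. Examples include order complexes of lattices, augmented Bergman complexes of matroids, and the complex of trees.

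For a geometric lattice, the order complex is vertex decomposable \cite{BW} and has a convex ear decomposition \cite{NS}. Neither property is a topological invariant, so passing to other building sets requires an argument. This was supplied by Coron, Ferroni and Li \cite{CFL}. The purpose of this note is to reprove their two main theorems more simply.

\subsection{Main results}
The first theorem concerns lattices that are admissible in the sense of Stanley \cite{Sta}.

\begin{thm}[{\cite[Theorem 1.1]{CFL}}]\label{thm:vd}
If a finite graded lattice $\L$ has an injective admissible map, then $\N(\L,\G)$ is vertex decomposable for every building set $\G$ of $\L$.
\end{thm}

Upper semimodular lattices have such maps \cite[Proposition 2.2]{Sta}, which gives the following case.

\begin{corollary}
Every nested set complex of a geometric lattice is vertex decomposable, and hence shellable.
\end{corollary}

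The proof in \cite{CFL} realizes the deletion of a vertex as the nested set complex of a new lattice, for which a building set and an admissible map have to be constructed and verified. Links are handled by contracting building sets and composing nested sets. Our proof needs none of these constructions. We attach a \emph{type} to each covering relation of $\L$, so that the facets can be read off from the types along maximal chains. We then allow the types one at a time. When a new type is used, it contributes a shedding vertex or a cone point, and the link and deletion are described by chains of earlier types.

\begin{thm}[{\cite[Theorem 1.3]{CFL}}]\label{thm:ced}
If $\L$ is a geometric lattice, then $\N(\L,\G)$ has a convex ear decomposition for every building set $\G$ of $\L$.
\end{thm}

In \cite{CFL} the ears are shown to be balls by shelling them. The shelling relies on a descent formula for the $h$-polynomial, which in turn relies on the vertex decomposition, and a separate argument finds the boundary of each ear. We observe that an ear is cut out of a sphere by one inequality $\varphi\leqslant0$, where $\varphi$ is strictly monotone in a fixed direction. This shows at once that the ear is a ball and what its boundary is. Theorem~\ref{thm:vd} is not used.

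Apart from elementary matroid theory, the proofs of the two theorems quote two classical facts: the behavior of vertex decomposability under joins, and the existence of nestohedra. Both are stated in Section~\ref{sec:background}. No result of \cite{CFL} is used.

\subsection*{Related work}
The idea of shedding a vertex that carries the largest label comes from \cite{CFL}, where nested sets are also built from maximal chains. Lemmas~\ref{lem:antichain} and~\ref{lem:facets} are essentially \cite[Proposition 2.8]{FK}, and we include their proofs. Backman, Dorpalen-Barry, Nathanson, Partida and Prime \cite{BDNPP} proved the weaker property of shellability for geometric lattices, independently of \cite{CFL}, using normal complexes.

In Section~\ref{sec:ced} we use the same spheres, in the same order, as Nyman and Swartz \cite{NS} and \cite{CFL}. The coordinates on these spheres are those of the local tropical linear spaces of Feichtner and Sturmfels \cite{FS}. Lemma~\ref{lem:first} is a variant of Rinc\'on's use of regressive preference functions to single out the lexicographically first optimal basis \cite[Section 2]{Rin}. What we add is the induction on types and the hemisphere argument.

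\section{Background}\label{sec:background}

\subsection{Vertex decomposability}
For a vertex $g$ of a simplicial complex $\Delta$, the \emph{deletion} $\Delta\setminus g$ consists of the faces not containing $g$. The \emph{link} $\lk_\Delta(g)$ consists of the sets $S\setminus\{g\}$ with $g\in S\in\Delta$.

\begin{definition}[\cite{PB}]
A pure complex $\Delta$ is \emph{vertex decomposable} if it is a simplex, possibly $\{\emptyset\}$, or if it has a vertex $g$ such that $\lk_\Delta(g)$ and $\Delta\setminus g$ are vertex decomposable and all facets of $\Delta\setminus g$ are facets of $\Delta$.
\end{definition}

A join $\Delta*\Delta'$ is vertex decomposable if and only if $\Delta$ and $\Delta'$ both are \cite[Section 2]{PB}.

\subsection{Convex ear decomposition}
\begin{definition}[\cite{Cha}]
A \emph{convex ear decomposition} of a $(d-1)$-dimensional complex is a sequence of subcomplexes $\Delta_1,\Delta_2,\dots$ covering it, with the following properties. The complex $\Delta_1$ is isomorphic to the boundary of a simplicial $d$-polytope. For $i\geqslant2$, the complex $\Delta_i$ is a $(d-1)$-ball, it is isomorphic to a proper subcomplex of the boundary of a simplicial $d$-polytope, and $\partial\Delta_i=\Delta_i\cap\bigcup_{j<i}\Delta_j$.
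\end{definition}

\subsection{Admissible lattices}
Let $\L$ be a finite graded lattice, and let $E$ be its set of join-irreducible elements. We identify each element of $\L$ with the set of join-irreducibles below it, and call these sets \emph{flats}. The order is then inclusion, the least flat is $\emptyset$, and the greatest is $E$. All chains are saturated, and the covering relations in a chain are its \emph{steps}.

An injective map $E\to\mathbb{Z}_{>0}$ amounts to a linear order on $E$, so we write $E=\{1,\dots,m\}$. The \emph{label} of a cover $a\lessdot b$ is
\[
\lambda(a,b)=\min\{e\in E : a\vee e=b\}=\min(b\setminus a).
\]
The labels along a chain are distinct, and the top of a chain is the join of its bottom and its labels. The map is \emph{admissible} if for all flats $x\subseteq y$ there is exactly one chain from $x$ to $y$ with increasing labels.

\subsection{Building sets and nested sets}
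Let $\G$ be a set of nonempty flats. The \emph{factors} of a flat $z$ are the maximal members of $\G$ contained in $z$. Note that a factor $g$ of $z$ is also a factor of every flat between $g$ and $z$.

\begin{definition}[\cite{FK}]
The set $\G$ is a \emph{building set} if, for each flat $z$ with factors $g_1,\dots,g_r$, taking joins gives a poset isomorphism $\prod_i[\emptyset,g_i]\to[\emptyset,z]$. A subset of $\G$ is \emph{nested} if it contains no antichain $A$ with $|A|\geqslant2$ and $\bigvee A\in\G$. The nested sets form a complex $c\N(\L,\G)$, and those disjoint from $\max\G$ form the \emph{nested set complex} $\N(\L,\G)$.
\end{definition}

Each flat is the join of its factors, so $\G$ contains all join-irreducibles. In a product of lattices, the join-irreducibles are the tuples with a single nonzero entry, that entry being join-irreducible, and joins are computed entry by entry. The isomorphism in the definition therefore has the following consequences.
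\begin{enumerate}[(B1)]
\item The factors $g_1,\dots,g_r$ partition $z$, and the flats contained in $z$ are exactly the unions $z_1\cup\dots\cup z_r$ of flats $z_i\subseteq g_i$. A cover between such flats changes just one $z_i$.
\item If $z=\bigvee A$ with $A\subseteq\G$, then each factor of $z$ is the join of the members of $A$ that it contains.
\end{enumerate}

\begin{lemma}\label{lem:antichain}
A nested antichain $A$ is the set of factors of $\bigvee A$. In particular, two members of a nested set are comparable or disjoint, and any union of members of a nested set is a flat.
\end{lemma}

\begin{proof}
Each member of $A$ lies in a factor of $\bigvee A$. By (B2), each factor is the join of some members of $A$. As the factor belongs to $\G$ and $A$ is nested, there is exactly one such member. The second assertion follows from (B1), applied to the antichain of maximal members in the union.
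\end{proof}

For Boolean lattices we need the following classical realization, due to Feichtner and Sturmfels \cite{FS} and Postnikov \cite{Pos}. We write $\one_I$ for the indicator vector of a set $I$.

\begin{thm}[{see \cite[Corollary 5.2 and Theorem 6.1]{Zel}}]\label{thm:nestohedron}
Let $\B$ be a family of nonempty subsets of a finite set $B$ that contains the singletons and is closed under unions of intersecting members. Put $V=\R^B/\operatorname{span}\{\one_I:I\in\max\B\}$. The cones spanned by $\{\one_I:I\in S\}$, for $S\in\N(2^B,\B)$, form a complete simplicial fan in $V$, which is the normal fan of a simple polytope. In particular, $\N(2^B,\B)$ is the boundary complex of a simplicial polytope of dimension $\dim V$.
\end{thm}

\section{Vertex decomposability}\label{sec:vd}

Fix a graded lattice $\L$, a linear order on $E$, and a building set $\G$.

\subsection{Chains and facets}
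Let $a\lessdot b$ be a cover. By (B1), the set $b\setminus a$ lies in a single factor of $b$, which we call the \emph{vertex} $\gamma(a,b)$ of the cover. The other factors of $b$ are contained in $a$, so they are factors of $a$. The \emph{type} of the cover is the pair $(\lambda(a,b),\gamma(a,b))$.

For a chain $C$ from $x$ to $y$, let $\gamma(C)$ be the set of vertices of its steps. Since $\gamma(a,b)$ is contained in $b$ but not in $a$, different steps have different vertices, and $|\gamma(C)|=\rk y-\rk x$. By induction along the chain,
\begin{equation}\label{eq:factors}
\text{each factor of a member of $C$ is a factor of $x$ or belongs to $\gamma(C)$.}
\end{equation}

\begin{lemma}\label{lem:facets}
The facets of $c\N(\L,\G)$ are the sets $\gamma(C)$, where $C$ is a chain from $\emptyset$ to $E$. Moreover, $c\N(\L,\G)$ is the join of $\N(\L,\G)$ with the simplex on $\max\G$.
\end{lemma}

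\begin{proof}
Let $A\subseteq\gamma(C)$ be an antichain with $|A|\geqslant2$, and let $a\lessdot b$ be the highest step whose vertex $g$ is in $A$. Then $g\subsetneq\bigvee A\subseteq b$, and $g$ is a factor of $b$, so $\bigvee A\notin\G$. Hence $\gamma(C)$ is nested.

Conversely, list a nested set as $s_1,\dots,s_r$ in order of weakly increasing size. By Lemma~\ref{lem:antichain}, applied to the maximal sets among $s_1,\dots,s_i$, the set $s_i$ is a factor of $z_i=s_1\vee\dots\vee s_i$. If $C$ is a chain from $\emptyset$ to $E$ through all the $z_i$, then $\gamma(C)$ contains every $s_i$ by \eqref{eq:factors}.

Finally, the sets $\gamma(C)$ all have the same size, and by \eqref{eq:factors} they all contain the set $\max\G$ of factors of $E$.
\end{proof}

\begin{lemma}\label{lem:swap}
If $a\lessdot b\lessdot c$ and $\gamma(a,b)\not\subseteq\gamma(b,c)$, then there is a chain $a\lessdot b'\lessdot c$ with the same two types in the opposite order.
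\end{lemma}

\begin{proof}
Put $g=\gamma(a,b)$ and $h=\gamma(b,c)$. The factor of $c$ containing $g$ is not $h$, so it is a factor of $b$, and therefore equals $g$. Thus the two steps change different factors $g$ and $h$ of $c$. By (B1) they can be made in the other order, through the flat $b'=a\cup(c\setminus b)$. The two sets being added are unchanged, and so are the labels. Clearly $\gamma(b',c)=g$. Since $h\subseteq b'\subseteq c$, the set $h$ is a factor of $b'$, so $\gamma(a,b')=h$.
\end{proof}

We call this operation \emph{swapping} two consecutive steps. It preserves the set of types of a chain, and hence also $\gamma(C)$.

\subsection{The vertex decomposition}
List the pairs in $E\times\G$ in such a way that
\[
(k,g)\text{ precedes }(k',g')\quad\text{whenever}\quad k<k',\ \text{ or }\ k=k'\text{ and }g\supsetneq g'.
\]
A \emph{$t$-chain} is a chain whose types are all among the first $t$ pairs. If there is a $t$-chain from $x$ to $y$, let $\Delta_t(x,y)$ be the pure complex whose facets are the sets $\gamma(C)$, for all such $t$-chains $C$.

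\begin{thmA}
If the order on $E$ is admissible, then $\N(\L,\G)$ is vertex decomposable.
\end{thmA}

\begin{proof}
We show by induction on $t$ that every $\Delta_t(x,y)$ is vertex decomposable. This suffices by Lemma~\ref{lem:facets}, since $\Delta_t(\emptyset,E)=c\N(\L,\G)$ for $t=|E\times\G|$.

If $t=0$, then $x=y$ and the complex is $\{\emptyset\}$. Let $t\geqslant1$, let $(k,g)$ be the $t$-th pair, and put $\Delta=\Delta_t(x,y)$. We may assume that some $t$-chain $C_0$ from $x$ to $y$ has a step of type $(k,g)$, as otherwise $\Delta=\Delta_{t-1}(x,y)$.

\medskip\noindent
\textbf{Claim.} \emph{There is a cover $u\lessdot v$ of type $(k,g)$ such that every $t$-chain $C$ from $x$ to $y$ with $g\in\gamma(C)$ can be turned by swaps into a chain through $u\lessdot v$.}

\smallskip\noindent
\emph{Proof of the claim.} If a step whose vertex is not contained in $g$ is directly followed by a step whose vertex is contained in $g$, then Lemma~\ref{lem:swap} lets us swap them. So we can move all steps of the second kind to the start of $C$. These steps add only elements of $g$, and the step with vertex $g$ ends at a flat containing $g$. That step is therefore the last of them, and it ends at $v=x\cup g$.

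Do this first for $C_0$, and let $u\lessdot v$ be the resulting step with vertex $g$. Its label is $k$, so $u$ contains $x$ and all elements of $v$ smaller than $k$. Now do it for $C$, obtaining a step $u'\lessdot v$ with vertex $g$. The labels of $C$ between $x$ and $v$ cannot all be smaller than $k$, since that would give $v\subseteq u$. So one of these steps has type $(k',h)$ with $k'\geqslant k$ and $h\subseteq g$. Among the first $t$ pairs, only $(k,g)$ has this form. Hence $u'\lessdot v$ has type $(k,g)$, and the steps below it have labels smaller than $k$. It follows that $u'\subseteq u$, so $u'=u$. This proves the claim.

\medskip\noindent
\emph{The link.} A $t$-chain through $u\lessdot v$ consists of that step, an arbitrary $(t-1)$-chain from $x$ to $u$, and an arbitrary $(t-1)$-chain from $v$ to $y$. The vertices of the lower part are contained in $u$, and those of the upper part are not. By the claim,
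\[
\lk_\Delta(g)=\Delta_{t-1}(x,u)*\Delta_{t-1}(v,y),
\]
which is vertex decomposable by induction. If $g$ is a factor of $y$, then it lies in every facet of $\Delta$ by \eqref{eq:factors}, because $g\not\subseteq x$. In that case $\Delta$ is a cone over the link, and we are done.

\medskip\noindent
\emph{The deletion.} Suppose that $g$ is not a factor of $y$. By the claim, a $t$-chain $C$ from $x$ to $y$ has $g\notin\gamma(C)$ exactly when it is a $(t-1)$-chain.

Take a $t$-chain $C$ with $g\in\gamma(C)$, and swap its step of type $(k,g)$ upward for as long as Lemma~\ref{lem:swap} applies. This step never becomes the last one, since $g$ is not a factor of $y$. So we arrive at consecutive steps $a\lessdot b\lessdot c$ of types $(k,g)$ and $(j,h)$, with $g\subsetneq h$. Here $j<k$, because the labels are distinct and at most $k$. The increasing chain $a\lessdot b'\lessdot c$ therefore has $b'\neq b$. As $a\vee k=b$, this forces $k\in c\setminus b'$. Since $h$ is the factor of $c$ containing $k$, we get
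\[
\gamma(b',c)=h\qquad\text{and}\qquad\lambda(a,b')<\lambda(b',c)\leqslant k .
\]
Thus both new types precede $(k,g)$. Replacing $b$ by $b'$ gives a $(t-1)$-chain $C'$ with $\gamma(C)\setminus\{g\}\subseteq\gamma(C')$.

We conclude that $\Delta\setminus g=\Delta_{t-1}(x,y)$. This complex is vertex decomposable by induction, and its facets are facets of $\Delta$. Hence $\Delta$ is vertex decomposable.
\end{proof}

\begin{example}
Let $\L$ be the Boolean lattice on $\{1,2,3\}$, with $\G=\{1,2,3,12,23,123\}$. Then $c\N(\L,\G)$ is a cone with apex $123$ over the pentagon with consecutive vertices $1$, $12$, $2$, $23$, $3$. The last three types that occur are, in reverse order, $(3,3)$, $(3,23)$ and $(3,123)$. The proof deletes $3$, then deletes $23$, and then finds that $123$ is a cone point. It continues with the chains from $\emptyset$ to $12$, which give the path $1$, $12$, $2$.
\end{example}

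\section{Convex ear decomposition}\label{sec:ced}

Now let $\L$ be geometric, so that it is the lattice of flats of a simple matroid on $E=\{1,\dots,m\}$. Write $\N=\N(\L,\G)$ and $d=\rk\L-|\max\G|$. By Lemma~\ref{lem:facets}, $\N$ is pure of dimension $d-1$. Order the bases lexicographically: $B'$ precedes $B$ if the least element of their symmetric difference is in $B'$.

Given a basis $B$, a \emph{$B$-flat} is a flat spanned by a subset of $B$, or equivalently a flat $z$ with $|z\cap B|=\rk z$. For $e\notin B$, let $F_e\subseteq B$ be the fundamental circuit of $e$ with $e$ removed. A $B$-flat contains $e$ if and only if it contains $F_e$, and $B-b+e$ is a basis if and only if $b\in F_e$. We also use symmetric exchange \cite{Bru}: for bases $B,B'$ and $e\in B'\setminus B$, there is $b\in B\setminus B'$ such that $B-b+e$ and $B'-e+b$ are both bases.

Let $\Sigma_B$ be the subcomplex of $\N$ induced on the vertices that are $B$-flats, and put
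\[
V_B=\R^B/\operatorname{span}\{\one_{T\cap B}:T\in\max\G\}.
\]

\begin{lemma}\label{lem:spheres}
The complexes $\Sigma_B$ cover $\N$. Each is the boundary complex of a simplicial $d$-polytope, and the cones spanned by $\{\one_{s\cap B}:s\in S\}$, for $S\in\Sigma_B$, form a complete simplicial fan in $V_B$.
\end{lemma}

\begin{proof}
The labels of a chain $C$ from $\emptyset$ to $E$ are $\rk\L$ elements that span $E$, so they form a basis $B$. Every member of $C$ is a $B$-flat, and by (B2) the factors of a $B$-flat are $B$-flats. So $\gamma(C)$ consists of $B$-flats, and the first assertion follows from Lemma~\ref{lem:facets}.

For any basis $B$, the map $I\mapsto\bigvee I$ is a join-preserving order isomorphism from $2^B$ onto the $B$-flats, with inverse $z\mapsto z\cap B$. The family $\B=\{I\subseteq B:\bigvee I\in\G\}$ contains the singletons. It is closed under unions of intersecting members: if $g,h\in\G$ intersect, then they lie in the same factor of $g\vee h$, and so $g\vee h\in\G$. The members $T$ of $\max\G$ are the factors of the $B$-flat $E$, so they are $B$-flats, and $\max\B$ consists of the sets $T\cap B$. Hence $z\mapsto z\cap B$ identifies $\Sigma_B$ with $\N(2^B,\B)$, and Theorem~\ref{thm:nestohedron} applies.
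\end{proof}

From now on we identify the geometric realization of $\Sigma_B$ with the sphere of rays in $V_B$.

\begin{lemma}\label{lem:first}
Let $S\in\Sigma_B$, and let $w=\sum_{s\in S}c_s\one_s\in\R^E$ with all $c_s>0$. Then $S$ lies in $\Sigma_{B'}$ for some basis $B'$ preceding $B$ if and only if, for some $e\notin B$, the minimum of $w$ on $F_e$ is attained at an element larger than $e$.
\end{lemma}

\begin{proof}
The $w$-weight of a basis $B'$ is $\sum_s c_s|s\cap B'|$. This is at most $\sum_s c_s\rk s$, with equality exactly when $S\in\Sigma_{B'}$. Since $B$ attains the bound, the bases $B'$ with $S\in\Sigma_{B'}$ are those of maximum weight.

Let $\tau>0$. If $w_i\geqslant\tau$, then the members of $S$ containing $i$ are totally ordered by Lemma~\ref{lem:antichain}, and $w\geqslant\tau$ on the smallest of them. So $\{i:w_i\geqslant\tau\}$ is a union of members of $S$. By the same lemma it is a flat, and hence a $B$-flat. It therefore contains an element $e\notin B$ if and only if it contains $F_e$. As this holds for all $\tau>0$, we have
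\[
w_e=\min_{b\in F_e}w_b\qquad\text{for all }e\notin B.
\]

If this minimum is attained at some $b>e$, then $B-b+e$ is a basis of maximum weight that precedes $B$. Conversely, let $B'$ be such a basis, and let $e\in B'\setminus B$ be the least element of the symmetric difference. Symmetric exchange gives $b\in B\setminus B'$ for which $B-b+e$ and $B'-e+b$ are bases. Then $b\in F_e$ and $b>e$. Neither of the new bases exceeds the maximum weight, so $w_b=w_e$.
\end{proof}

Let $U_B$ be the set of points of $\Sigma_B$ that lie in no earlier $\Sigma_{B'}$. It is a union of open simplices, so its closure $\Delta_B$ is a subcomplex of $\Sigma_B$. For the first basis, $\Delta_B=\Sigma_B$. For each later basis, discard it if $U_B$ is empty.

\begin{thmB}
The remaining complexes $\Delta_B$, in lexicographic order, form a convex ear decomposition of $\N$.
\end{thmB}

\begin{proof}
By construction, the $\Delta_B$ and the $\Sigma_B$ have the same union over any initial segment of the bases. In view of Lemma~\ref{lem:spheres}, it remains to treat a basis $B$, other than the first, with $U_B\neq\emptyset$. We must show that $\Delta_B$ is a $(d-1)$-ball with interior $U_B$. It is then a proper subcomplex of the sphere $\Sigma_B$, and its boundary $\Delta_B\setminus U_B$ is its intersection with the earlier pieces.

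Since $U_B\neq\emptyset$, Lemma~\ref{lem:first} shows that every $F_e$ has an element smaller than $e$. Applied to $S=\emptyset$, which lies in the first sphere, the lemma also shows that some $F_e$ has an element larger than $e$. For $w\in\R^B$ define
\[
\varphi(w)=\max_e\Bigl(\ \min_{b\in F_e,\ b<e}w_b\ -\min_{b\in F_e,\ b>e}w_b\Bigr),
\]
where $e$ runs over the elements outside $B$ for which $F_e$ has an element larger than $e$. Each $F_e$ lies in a single $T\in\max\G$, namely the one containing $e$. So $\varphi$ is a well-defined function on $V_B$. It is continuous and positively homogeneous, and Lemma~\ref{lem:first} says that
\[
U_B=\{\varphi<0\}.
\]

Let $\rho$ be the vector with $\rho_b=b$ for all $b\in B$. For $\tau\geqslant0$, adding $\tau\rho$ to $w$ raises the first minimum by at most $\tau(e-1)$ and the second by at least $\tau(e+1)$. Hence
\[
\varphi(w+\tau\rho)\leqslant\varphi(w)-2\tau\qquad(\tau\geqslant0).
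\]
So $\rho\neq0$ in $V_B$, and $\varphi$ maps each line parallel to $\rho$ bijectively onto $\R$. Consequently
\[
V_B\longrightarrow(V_B/\R\rho)\times\R,\qquad w\longmapsto(w+\R\rho,\ \varphi(w)),
\]
is a continuous, positively homogeneous bijection. It induces a continuous bijection between the two spheres of rays, which is a homeomorphism by compactness. This homeomorphism carries $U_B$ onto the open lower hemisphere, and therefore carries $\Delta_B$ onto the closed one.
\end{proof}

\begin{example}
Take the uniform matroid of rank $3$ on $\{1,2,3,4\}$, with all nonempty flats as building set. The basis $123$ gives a hexagon. For $124$ we have $\varphi=\min(w_1,w_2)-w_4$, and the ear is the path $1$, $14$, $4$, $24$, $2$. For $134$ we have $\varphi=w_1-\min(w_3,w_4)$, and the ear is the path $3$, $34$, $4$. The basis $234$ is discarded.
\end{example}

\section{Final remarks}

\subsection{The role of admissibility}
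The proof of Theorem~\ref{thm:vd} uses admissibility once, to find an increasing chain in an interval of rank two. It also shows that all the intermediate complexes $\Delta_t(x,y)$ are vertex decomposable.

\subsection{Broken circuits}
If every $F_e$ has an element smaller than $e$, then either $B$ is the first basis or the function $\varphi$ is defined and takes negative values. So the bases that are kept in Section~\ref{sec:ced} are exactly those with this property, that is, the bases containing no broken circuit. This recovers the indexing used in \cite{NS,CFL}.

\end{document}
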